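\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\act}{\mathbin{\bullet}}

\title{Atoms of twisted involutions and Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamaker, Marberg, and Pawlowski conjectured that the atoms of a twisted involution $y$ relative to a twisted involution $x$, when they exist, are the shortest elements $w$ satisfying $w^*y\le xw$ in Bruhat order. We prove this for every twisted Coxeter system, finite or infinite. More generally, for arbitrary twisted involutions $x$ and $y$, we show that the solutions of this inequality generate the Bruhat upper ideal of those $w$ for which the Demazure conjugate of $x$ by $w$ lies above $y$. When $w$ is an atom, the interval $[w^*y,xw]$ is a Boolean lattice. The proof compares the top element of a translated Bruhat interval with a minimal choice of $w$.
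\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $(W,S,*)$ be a \emph{twisted Coxeter system}: a Coxeter system $(W,S)$ with an automorphism $w\mapsto w^*$ of order at most two that preserves $S$. Its set of \emph{twisted involutions} is $\I=\{x\in W:x^*=x^{-1}\}$. We write $\ell$ for the length function, $\le$ for Bruhat order, and $\circ$ for the Demazure product. The monoid $(W,\circ)$ acts on $\I$ on the right by \emph{Demazure conjugation},
\[
 x\act w=(w^*)^{-1}\circ x\circ w.
\]

Richardson and Springer used this action to study Borel orbits on symmetric varieties \cite{RS}, and Hultman developed its combinatorics for general Coxeter groups \cite{H1,H2}. In particular, Bruhat order on $\I$ is graded. We denote its rank function by $\rho$, with $\rho(e)=0$. The \emph{weak order} on $\I$ is defined by $x\le_Ty$ if $y=x\act w$ for some $w\in W$.

For $x,y\in\I$, the elements of $\B(x,y)=\{w\in W:x\act w=y\}$ are the \emph{Hecke atoms} of $y$ relative to $x$. Those of minimum length are the \emph{atoms}, and they form a set $\A(x,y)$. The reduced words of the atoms are the involution words from $x$ to $y$, which play the role of reduced words in $\I$. In type $A$, atoms describe Brion's $W$-sets \cite{Brion} for the closures of orthogonal and symplectic orbits in the flag variety; see \cite{CJW,HMP}. Hamaker, Marberg, and Pawlowski proposed a description of $\A(x,y)$ that uses only the group product and Bruhat order. Put
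\[
 \B'(x,y)=\{w\in W:w^*y\le xw\},
\]
and let $\A'(x,y)$ be the set of elements of minimum length in $\B'(x,y)$.

\begin{conjecture}[Hamaker--Marberg--Pawlowski {\cite[Conjecture~4.2]{HMP}}]\label{conj:hmp}
In any twisted Coxeter system, $\A(x,y)=\A'(x,y)$ for all $x,y\in\I$ with $x\le_Ty$.
\end{conjecture}

We prove the conjecture in full. Our main theorem needs no assumption relating $x$ and $y$, and it identifies all Bruhat-minimal elements of $\B'(x,y)$, whatever their length. To state it, set
\[
 \U(x,y)=\{w\in W:y\le x\act w\},\qquad \kappa(x)=2\rho(x)-\ell(x).
\]

\begin{theorem}\label{thm:main}
Let $(W,S,*)$ be any twisted Coxeter system, and let $x,y\in\I$.
\begin{enumerate}
\item[(a)] The set $\U(x,y)$ is the upper ideal of Bruhat order generated by $\B'(x,y)$. Both sets are nonempty, and they have the same minimal elements.
\item[(b)] Every $w\in\B'(x,y)$ has $\ell(w)\ge\rho(y)-\rho(x)$, and
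\[
 \A(x,y)=\{w\in\B'(x,y):\ell(w)=\rho(y)-\rho(x)\}.
\]
\item[(c)] If $w\in\A(x,y)$, then the Bruhat interval $[w^*y,xw]$ of $W$ is a Boolean lattice of rank $\kappa(y)-\kappa(x)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:conj}
Conjecture~\ref{conj:hmp} holds. More precisely, the following are equivalent for $x,y\in\I$:
\begin{enumerate}
\item[(i)] $x\le_Ty$;
\item[(ii)] some $w\in W$ of length $\rho(y)-\rho(x)$ satisfies $w^*y\le xw$;
\item[(iii)] $\A(x,y)=\A'(x,y)$.
\end{enumerate}
\end{cor}

For $x=e$, lengths can be removed from the description altogether. A \emph{right inversion} of $w$ is a reflection $t$ with $wt<w$.

\begin{cor}\label{cor:identity}
For every $y\in\I$, the atoms in $\A(e,y)$ are exactly the Bruhat-minimal solutions $w$ of $w^*y\le w$. If $*$ is the identity, they are also exactly the Bruhat-minimal elements $w$ for which there is a chain
\[
 e<t_1<t_1t_2<\cdots<t_1\cdots t_m=y
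\]
in which every $t_i$ is a right inversion of $w$.
\end{cor}

The first assertion of Corollary~\ref{cor:identity} does not extend to general $x$, even when $x\le_Ty$. The condition on length in Conjecture~\ref{conj:hmp} is therefore needed.

\begin{example}\label{ex:product}
Let $W_0=\langle s,t\rangle$ be of type $A_2$, and let $W=W_0\times W_0$ with $(u,v)^*=(v,u)$. The twisted involutions are the pairs $(g^{-1},g)$. The second coordinate of $(g^{-1},g)\act(u,v)$ is $u^{-1}\circ g\circ v$. For $x=(s,s)$ and $y=(ts,st)$, this gives $\A(x,y)=\{(e,t)\}$.

A pair $(u,v)$ belongs to $\B'(x,y)$ when $vts\le su$ and $ust\le sv$. The pair $(ts,e)$ satisfies both inequalities. The three pairs below it are $(e,e)$, $(s,e)$, and $(t,e)$, and each violates the first. Thus $(ts,e)$ is Bruhat-minimal in $\B'(x,y)$, but it is not an atom.
\end{example}

Can, Joyce, and Wyser \cite{CJW} described the atoms of involutions and of fixed-point-free involutions in symmetric groups. Hamaker, Marberg, and Pawlowski \cite{HMP} extended this to all relative atoms in type $A$. They also proved the inclusion $\A(x,y)\subseteq\B'(x,y)$ in general. Using the subword complexes of Knutson and Miller \cite{KM}, they established Conjecture~\ref{conj:hmp} when $W$ is finite and $x=e$ \cite[Theorem~4.12]{HMP}. They checked it by computer for Weyl groups of rank at most six and in types $H_3$ and $H_4$. Atoms were later described for affine symmetric groups by Marberg \cite{M} and for signed permutations by Hamaker and Marberg \cite{HM}, who record the extension of the Bruhat criterion to arbitrary twisted Coxeter systems as conjectural \cite[\S9]{HM}. Our proof of the conjecture is short and elementary. It rests on Hultman's rank function and on the known fact that a translate of a lower Bruhat interval has a greatest element, given by a Demazure product; see \cite[Lemma~1]{He}, \cite[Proposition~8]{Kenney}, and \cite[\S4]{DFLORWW}.

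\section{Preliminaries}\label{sec:prelim}
\subsection{Roots and Bruhat order}
Let $V$ be the standard geometric representation of $W$, with simple roots $\alpha_s$ and its $W$-invariant symmetric bilinear form. We write $t_\beta$ for the reflection in a root $\beta$. For a positive root $\beta$, we have $wt_\beta<w$ if and only if $w\beta$ is negative \cite[Chapter~4]{BB}. A product $uv$ is \emph{reduced} if $\ell(uv)=\ell(u)+\ell(v)$.

We use the subword and lifting properties of Bruhat order \cite[Theorem~2.2.2 and Proposition~2.2.7]{BB}. For Theorem~\ref{thm:main}(c), we need two further facts. An interval of length two has exactly two middle elements \cite[Lemma~2.7.3]{BB}. Since Bruhat intervals are shellable \cite[\S2.7]{BB}, any two maximal chains of an interval are joined by a sequence of maximal chains in which consecutive members differ in one element.

\subsection{The Demazure product}
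The Demazure product is the associative operation on $W$, with identity $e$, for which $u\circ s$ is the larger of $u$ and $us$, and $s\circ u$ is the larger of $u$ and $su$, whenever $s\in S$; see \cite[\S3]{KM}. If $uv$ is reduced, then $u\circ v=uv$. The map $u\mapsto(u^*)^{-1}$ preserves Bruhat order and reverses both the group product and the Demazure product. Its fixed set is $\I$.

For $u,v\in W$ and $s\in S$, the lifting property gives
\begin{align}
 u\le v&\quad\Longrightarrow\quad u\circ s\le v\circ s,\label{eq:lift-up}\\
 u<us\ \text{ and }\ u\le v\circ s&\quad\Longrightarrow\quad u\le v.\label{eq:lift-down}
\end{align}
Both statements have left-handed versions. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:demazure}
Let $u,v\in W$.
\begin{enumerate}
\item[(a)] There is $v'\le v$ such that $uv'$ is reduced and $u\circ v=uv'$.
\item[(b)] If $u'\le u$ and $v'\le v$, then $u'v'\le u'\circ v'\le u\circ v$.
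\end{enumerate}
\end{lemma}
\begin{proof}
Fix a reduced word for $v$, and compute $u\circ v$ one letter at a time. The letters that increase the length form a reduced subword, and its product $v'$ satisfies (a).

For (b), choose a reduced word for $v'$ that is a subword of the word for $v$. If $a\le b$ and $s\in S$, then \eqref{eq:lift-up} gives $as\le a\circ s\le b\circ s$, and clearly $a\le b\circ s$. Induction along the word for $v'$ gives the first inequality. Induction along the word for $v$ gives the second.
\end{proof}

\subsection{Twisted involutions and atoms}
Associativity gives $(x\act u)\act v=x\act(u\circ v)$. By Lemma~\ref{lem:demazure}(b),
\begin{equation}\label{eq:monotone}
 x'\le x\ \text{ and }\ v\le w\quad\Longrightarrow\quad x'\act v\le x\act w.
\end{equation}

We recall three facts due to Richardson and Springer \cite{RS} and Hultman \cite{H1,H2}. They are collected in \cite[\S2]{HMP}.
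\begin{enumerate}
\item[(T1)] For $x\in\I$ and $s\in S$,
\[
 x\act s=\begin{cases}
 x&\text{if }xs<x,\\
 xs&\text{if }xs>x\text{ and }s^*x=xs,\\
 s^*xs&\text{if }xs>x\text{ and }s^*x\ne xs.
 \end{cases}
\]
In the last case, $\ell(x\act s)=\ell(x)+2$.
\item[(T2)] If $y\in\I$ and $ys<y$, then $y=y_1\act s$ for some $y_1\in\I$ with $y_1s>y_1$.
\item[(T3)] The poset $(\I,\le)$ is graded \cite[Theorem~4.8]{H1}, and its rank function satisfies $\rho(x\act s)=\rho(x)+1$ whenever $xs>x$.
\end{enumerate}

\begin{lemma}\label{lem:atoms}
For $x,y\in\I$ and $w\in W$, we have $\rho(x\act w)\le\rho(x)+\ell(w)$. Moreover,
\[
 \A(x,y)=\{w\in\B(x,y):\ell(w)=\rho(y)-\rho(x)\},
\]
and every element of $\B(x,y)$ lies above an element of $\A(x,y)$ in Bruhat order.
\end{lemma}
\begin{proof}
Let the letters of a reduced word for $w$ act on $x$ in succession. Each letter either fixes the current twisted involution or raises its rank by one. This proves the inequality.

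If $w\in\B(x,y)$, exactly $k=\rho(y)-\rho(x)$ letters raise the rank. Let $v$ be the Demazure product of these letters. Then $x\act v=y$ and $\ell(v)\le k$, and Lemma~\ref{lem:demazure}(b) gives $v\le w$. By the inequality, no element of $\B(x,y)$ has length less than $k$. Hence $v$ is an atom, and the atoms have length $k$.
\end{proof}

\begin{example}
Let $W=S_4$, let $*$ be the identity, and let $y=4321$. The word $s_1s_3s_2s_1$ acts on $e$ by
\[
 1234\longrightarrow2134\longrightarrow2143\longrightarrow3412\longrightarrow4321,
\]
so $w=s_1s_3s_2s_1$ belongs to $\A(e,y)$. The first two steps fall under the second case of (T1). Deleting these two letters from $w$ gives $wy=s_2s_1$. The interval
\[
 [wy,w]=\{s_2s_1,\ s_1s_2s_1,\ s_3s_2s_1,\ s_1s_3s_2s_1\}
\]
is Boolean of rank $\kappa(y)=2\cdot4-6=2$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}
Throughout this section, $x,y\in\I$ are arbitrary. By \eqref{eq:monotone}, the set $\U(x,y)$ is an upper ideal of Bruhat order. It contains $y$, since $y\le(y^*)^{-1}\circ x\circ y$.

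\subsection{The top of a translated interval}
We first relate the two inequalities that define $\B'(x,y)$ and $\U(x,y)$.

\begin{lemma}\label{lem:top}
For every $w\in W$, the set $\{z\in W:w^*z\le x\circ w\}$ has greatest element $x\act w$. Consequently, $\B'(x,y)\subseteq\U(x,y)$.
\end{lemma}
\begin{proof}
Put $u=(w^*)^{-1}$ and $v=x\circ w$, so that $x\act w=u\circ v$. The set in question is $\{uv':v'\le v\}$. It contains $u\circ v$ by Lemma~\ref{lem:demazure}(a), and all its elements lie below $u\circ v$ by Lemma~\ref{lem:demazure}(b).

If $w\in\B'(x,y)$, then $w^*y\le xw\le x\circ w$. Thus $y$ belongs to the set, and $y\le x\act w$.
\end{proof}

\subsection{Minimal elements}
The reverse inclusion can fail, even on Hecke atoms. In the group of Example~\ref{ex:product}, take $x=y=(s,s)$ and $w=(e,s)$. Then $x\act w=y$, while $w^*y=(e,s)$ and $xw=(s,e)$ are incomparable. We show that no such failure occurs when $w$ is minimal.

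\begin{lemma}\label{lem:reduced}
If $w$ is Bruhat-minimal in $\U(x,y)$, then $xw$ is reduced.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:demazure}(a), there is $v\le w$ such that $xv$ is reduced and $x\circ w=x\circ v$. Applying $u\mapsto(u^*)^{-1}$, which fixes $x$, gives $(w^*)^{-1}\circ x=(v^*)^{-1}\circ x$. Therefore
\[
 x\act w=(w^*)^{-1}\circ x\circ v=(v^*)^{-1}\circ x\circ v=x\act v.
\]
Hence $v\in\U(x,y)$, and minimality forces $v=w$.
\end{proof}

The next lemma is a relative form of the subword property for twisted involutions; compare \cite{RS} and \cite[\S2]{HMP}.

\begin{lemma}\label{lem:subword}
If $w\in\U(x,y)$, then $y=x'\act v$ for some $x'\in\I$ and $v\in W$ with $x'\le x$ and $v\le w$.
\end{lemma}
\begin{proof}
We use induction on $\ell(w)$, for all $y$ at once. If $w=e$, take $x'=y$ and $v=e$. Otherwise, write $w=us$ with $s\in S$ and $u<w$, and put $z=x\act u$. Then $y\le z\act s=s^*\circ z\circ s$.

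Suppose that $y_1\in\I$ satisfies $y_1s>y_1$ and $y_1\le z\act s$. Since $s^*y_1=((y_1s)^*)^{-1}$, we also have $s^*y_1>y_1$. Applying \eqref{eq:lift-down} on the right and then on the left gives $y_1\le z$.

If $ys>y$, this observation gives $y\le x\act u$, and the induction hypothesis applies. If $ys<y$, write $y=y_1\act s$ as in (T2). Then $y_1\le y\le z\act s$, so $y_1\le x\act u$. By induction, $y_1=x'\act v_1$ with $x'\le x$ and $v_1\le u$. Thus $y=x'\act(v_1\circ s)$, and $v_1\circ s\le u\circ s=w$.
\end{proof}

\begin{prop}\label{prop:minimal}
Let $w$ be Bruhat-minimal in $\U(x,y)$. Then $y=x'\act w$ for some $x'\in\I$ with $x'\le x$, and $w\in\B'(x,y)$.
\end{prop}
\begin{proof}
Choose $x'$ and $v$ as in Lemma~\ref{lem:subword}. By \eqref{eq:monotone}, we have $y=x'\act v\le x\act v$. Thus $v\in\U(x,y)$, and $v=w$ by minimality. Now
\[
 w^*y=w^*(x'\act w)\le x'\circ w\le x\circ w=xw.
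\]
Here the first inequality is Lemma~\ref{lem:top} for $x'$, the second is Lemma~\ref{lem:demazure}(b), and the last equality is Lemma~\ref{lem:reduced}.
\end{proof}

\subsection{The interval attached to an atom}
\begin{prop}\label{prop:boolean}
Let $w\in\A(x,y)$, and suppose that $xw$ is reduced. Then $[w^*y,xw]$ is a Boolean lattice of rank $\kappa(y)-\kappa(x)$.
\end{prop}
\begin{proof}
Fix a reduced word $w=s_1\cdots s_k$, and put $x_i=x\act(s_1\cdots s_i)$. By Lemma~\ref{lem:atoms}, every letter raises the rank, so $x_{i-1}s_i>x_{i-1}$ for all $i$. Let
\[
 J=\{i:s_i^*x_{i-1}=x_{i-1}s_i\}.
\]
By (T1), we have $x_i=s_i^*x_{i-1}$ for $i\in J$ and $x_i=s_i^*x_{i-1}s_i$ for $i\notin J$. Hence
\begin{equation}\label{eq:deleted}
 w^*y=x\prod_{i\notin J}s_i,\qquad \ell(y)=\ell(x)+2k-|J|,
\end{equation}
where the product is taken in increasing order. Since $k=\rho(y)-\rho(x)$, the second equation says that $|J|=\kappa(y)-\kappa(x)$.

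We claim that the positive roots $\beta_j=s_k\cdots s_{j+1}\alpha_{s_j}$, for $j\in J$, are pairwise orthogonal. Let $\theta$ be the isometry of $V$ with $\theta\alpha_s=\alpha_{s^*}$, so that $\theta u\theta=u^*$ for $u\in W$. Put $\tau_i=\theta x_i$. We show by induction on $i$ that the roots
\[
 s_i\cdots s_{j+1}\alpha_{s_j}\qquad(j\in J,\ j\le i)
\]
are pairwise orthogonal and are negated by $\tau_i$. For $i=0$ there are no such roots. If $i\notin J$, then $\tau_i=s_i\tau_{i-1}s_i$, and it suffices to apply $s_i$ to the previous roots. If $i\in J$, then $x_{i-1}s_ix_{i-1}^{-1}=s_i^*$ and $x_{i-1}\alpha_{s_i}$ is positive. Therefore $x_{i-1}\alpha_{s_i}=\alpha_{s_i^*}$, and the isometry $\tau_{i-1}$ fixes $\alpha_{s_i}$. It negates the previous roots, so these are orthogonal to $\alpha_{s_i}$ and fixed by $s_i$. The map $\tau_i=\tau_{i-1}s_i$ then negates both the previous roots and $\alpha_{s_i}$. The case $i=k$ is the claim.

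For $K\subseteq J$, put $z_K=xw\prod_{j\in K}t_{\beta_j}$. By orthogonality, the order of the factors is immaterial and the elements $z_K$ are distinct. Multiplying in increasing order of $j$ shows that $z_K$ is obtained from $xs_1\cdots s_k$ by deleting the letters indexed by $K$. In particular, $z_\varnothing=xw$ and $z_J=w^*y$.

If $j\in J\setminus K$, then $z_K\beta_j=xw\beta_j$, which is negative because $xw$ is reduced. Thus $z_{K\cup\{j\}}<z_K$. On the other hand, \eqref{eq:deleted} gives
\[
 \ell(z_J)\ge\ell(y)-k=\ell(z_\varnothing)-|J|.
\]
Every maximal chain of subsets of $J$ therefore gives a saturated chain from $xw$ down to $w^*y$.

Suppose that one element of such a chain is changed to obtain another maximal chain of $[w^*y,xw]$. The change occurs in an interval $[z_{K\cup\{i,j\}},z_K]$ of length two, whose middle elements are $z_{K\cup\{i\}}$ and $z_{K\cup\{j\}}$. The new chain thus also comes from a maximal chain of subsets of $J$. As all maximal chains of $[w^*y,xw]$ are connected by such changes, they all arise in this way. Hence the elements of the interval are the $z_K$, and its covers are exactly the relations $z_{K\cup\{j\}}<z_K$.
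\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\U(x,y)$ is a nonempty upper ideal, and it contains $\B'(x,y)$ by Lemma~\ref{lem:top}. Lower Bruhat intervals are finite, so each element of $\U(x,y)$ lies above a minimal one. The minimal elements belong to $\B'(x,y)$ by Proposition~\ref{prop:minimal}. This proves (a).

For $w\in\U(x,y)$, (T3) and Lemma~\ref{lem:atoms} give
\begin{equation}\label{eq:rank}
 \rho(y)\le\rho(x\act w)\le\rho(x)+\ell(w).
\end{equation}
This includes the lower bound in (b). If $w\in\B'(x,y)$ has length $\rho(y)-\rho(x)$, then the comparable twisted involutions $y$ and $x\act w$ have the same rank. They are therefore equal, and $w$ is an atom by Lemma~\ref{lem:atoms}. Conversely, an atom $w$ belongs to $\U(x,y)$ and has length $\rho(y)-\rho(x)$. By \eqref{eq:rank}, it is Bruhat-minimal in $\U(x,y)$, so it belongs to $\B'(x,y)$. This proves (b).

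Since an atom $w$ is Bruhat-minimal in $\U(x,y)$, the product $xw$ is reduced by Lemma~\ref{lem:reduced}. Proposition~\ref{prop:boolean} now gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Condition (i) says that $\A(x,y)$ is nonempty. By Theorem~\ref{thm:main}(b), this is equivalent to (ii). If (ii) holds, the minimum length in $\B'(x,y)$ is $\rho(y)-\rho(x)$, and the same statement gives (iii). Finally, $\A'(x,y)$ is always nonempty by Theorem~\ref{thm:main}(a), so (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:identity}]
Atoms have minimum length in $\B'(e,y)$, so they are Bruhat-minimal. Conversely, let $w$ be Bruhat-minimal in $\B'(e,y)$, and hence in $\U(e,y)$. The element $x'$ of Proposition~\ref{prop:minimal} must be $e$, so $w\in\B(e,y)$. By Lemma~\ref{lem:atoms}, some atom $v$ satisfies $v\le w$, and minimality gives $v=w$.

Now let $*$ be the identity. For $u\in W$, let $\RR_u$ be the set of endpoints of chains $e<t_1<t_1t_2<\cdots<t_1\cdots t_m$, with $m\ge0$, in which each $t_i$ is a reflection satisfying $t_iu<u$. Gao, Peng, and Xu proved that $\RR_u=[e,u]u^{-1}$ in every Coxeter group \cite[Theorem~1.2]{GPX}. For $u=w^{-1}$, the allowed reflections are the right inversions of $w$. Since $y=y^{-1}$,
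\[
 y\in\RR_{w^{-1}}\iff yw^{-1}\le w^{-1}\iff wy\le w.
\]
The second assertion therefore follows from the first.
\end{proof}

\end{document}
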